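\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{slashed}
\def\gev{\,{\rm GeV}}
\def\tev{\,{\rm TeV}}
\def\ev{\,{\rm eV}}
\def\cW{{\cal W}}

\begin{document}

\title{\boldmath Same-Sign $eejj$ and $e\slashed p_T jj$ Signals of a TeV-Scale $W_R$ with High-Scale Leptogenesis in Superstring Inspired $E_6$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the conventional left-right subgroup of $E_6$, supplemented by singlets and vector-like doublets, allows both $eejj$ and $e\slashed p_Tjj$ events from $W_R$ decay together with high-scale thermal leptogenesis. This remains true when same-sign dileptons are produced at nearly the Majorana rate in all three flavors, an observation that is generally taken to falsify high-scale leptogenesis. The heavy neutrino is a pseudo-Dirac fermion. At a collider it oscillates into its antiparticle before it decays, whereas in the early universe $W_R$ exchange absorbs it long before it oscillates. We derive an upper bound on the washout in closed form. For $M_{W_R}=6.5\tev$ and a neutrino of $125\gev$, the same-sign rate can reach $97\%$ of the Majorana rate while at least half of any primordial $B-L$ asymmetry survives. No flavor effect, hidden sector or late regeneration is used.
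\end{abstract}

\maketitle

\section{Introduction}

A right-handed gauge boson is searched for at the LHC through $pp\to W_R\to \ell N\to \ell\ell jj$. If the two leptons have the same sign, lepton number is violated \cite{KS}. Prompted by excesses in the 8 TeV CMS data, Dhuria, Hati, Rangarajan and Sarkar \cite{DHRS} asked whether a low-energy subgroup of $E_6$ can give both $eejj$ and $e\slashed p_Tjj$ events and also permit leptogenesis \cite{FY}. They found that exotic slepton decay in the alternative left-right model can do so, but that right-handed gauge boson decay cannot. In particular they rejected the conventional left-right subgroup, because the right-handed neutrino transforms under it and so cannot be superheavy \cite{HMRS}. The excesses have not been confirmed, and the excluded range now extends up to $M_{W_R}=6.4\tev$ \cite{ATLAS}. We do not attempt to fit them. The question of which signals are compatible with leptogenesis remains relevant for any future discovery.

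In the usual left-right seesaw, leptogenesis from the decay of $N$ requires $M_{W_R}\gtrsim10$--$18\tev$ \cite{FHV,DMZ}. Other sources of the asymmetry can accommodate a lighter $W_R$ \cite{BDM,GM}. For same-sign events, however, there is a much more general obstacle. Deppisch, Harz and Hirsch \cite{DHH} related the cross section $\sigma$ for resonant $\ell^\pm\ell^\pm jj$ production through a boson of mass $M_X$ to the washout rate $\Gamma_W$ at $T=M_X$, and obtained
\begin{equation}
\log_{10}\frac{\Gamma_W}{H}\gtrsim 6.9+0.6\Big(\frac{M_X}{\rm TeV}-1\Big)+\log_{10}\frac{\sigma}{\rm fb},
\label{DHH}
\end{equation}
where $H$ is the Hubble rate. For $M_X=6.5\tev$ and $\sigma=10^{-2}$ fb this gives $\Gamma_W/H\gtrsim10^8$. They concluded that such a signal falsifies high-scale leptogenesis. The exceptions known to us keep the strong washout and shelter the asymmetry from it. The asymmetry may be stored in an unaffected flavor or a hidden sector, or be regenerated later \cite{DHH}. A recent example stores it in long-lived scalars \cite{FMP}.

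A pseudo-Dirac neutrino with mass splitting $\Delta M$ and width $\Gamma_N$ seems at first to offer no way out. Blanchet, Hambye and Josse-Michaux \cite{BHJ} showed that its washout is suppressed by $(\Delta M/\Gamma_N)^2$ when this ratio is small, and Ref.~\cite{BDM} applied the result to a TeV-scale $W_R$. But the same ratio suppresses the same-sign signal \cite{AHN,DDM}.

In this article we show that the signal and the washout can be separated. The signal is governed by the vacuum width, and the washout by the absorption rate in the plasma. The two are comparable for the Yukawa-dominated neutrinos of Refs.~\cite{BHJ,BDM}. For a weak-scale neutrino that interacts mainly through $W_R$, they differ by three or more orders of magnitude. That collisions inhibit oscillations is the familiar quantum Zeno effect \cite{Stodolsky,SR}, which has been applied to asymmetric dark matter \cite{TYZ} and to baryogenesis from oscillations \cite{IMR,DGGK}. What is new here is an explicit bound on the washout in terms of collider quantities, and the resulting counterexample to Eq.~(\ref{DHH}). We realize it in the subgroup rejected in Ref.~\cite{DHRS}, with a slightly larger field content. All rates are computed analytically at leading order in the couplings.

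In Sec.~{\bf II} we describe the model, and in Sec.~{\bf III} its collider signals. In Sec.~{\bf IV} we discuss the generation of the asymmetry and derive the bound on its washout. Sec.~{\bf V} contains our conclusions.

\section{The left-right subgroup of $E_6$ and its neutral fermions}

We take $G=SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_X$, which is Case 1 of Ref.~\cite{DHRS}. The electric charge is $T_{3L}+T_{3R}+X/2$. Each of the three $27$'s contains
\begin{align}
Q&:(3,2,1,\tfrac13), & Q^c&:(\bar3,1,2,-\tfrac13),\nonumber\\
L&:(1,2,1,-1), & L^c&:(1,1,2,1),\nonumber\\
\Phi&:(1,2,2,0), & n&:(1,1,1,0),
\end{align}
with $L^c=(e^c,N^c)$, and a pair of exotic quarks $h,h^c$. We add three $E_6$ singlets $S_i$, as in Ref.~\cite{MV}, and the following doublets from a $27+\overline{27}$:
\begin{align}
\chi_L&:(1,2,1,-1), & \bar\chi_L&:(1,2,1,1),\nonumber\\
\chi_R&:(1,1,2,1), & \bar\chi_R&:(1,1,2,-1).
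\end{align}
The exotic quarks and one bidoublet are taken to be superheavy. Although $N^c$ is not a singlet of $G$, the field $n$ is. It can therefore serve as the heavy Majorana neutrino.

The superpotential is
\begin{align}
W={}&\sum_{a=1,2}\big(y_aQ\Phi_aQ^c+y'_aL\Phi_aL^c\big)+\lambda_{ij}S_iL^c_j\bar\chi_R\nonumber\\
&+n_k\big(\alpha_{ik}L_i\bar\chi_L+\beta_{ik}L^c_i\bar\chi_R\big)+\tfrac12m_{n_k}n_k^2\nonumber\\
&+W_H(\Phi,\chi,\bar\chi),
\label{W}
\end{align}
where $W_H$ contains the Higgs masses and couplings. The second line can come from $(27\cdot\overline{27})^2$ operators once the remaining $U(1)$ of $E_6$ is broken at a high scale. R-parity is conserved, with $Q,Q^c,L,L^c,S,n$ odd under matter parity. Couplings not displayed, such as $SS$, $Sn$ and $SL\bar\chi_L$, are assumed to vanish. The nonrenormalization theorem makes this choice stable.

We define a global charge $B-L$ that takes its usual values on $Q,Q^c,L,L^c$, equals $-1$ on $S$, and vanishes on all Higgs fields. It has no $SU(2)_L$ or $SU(2)_R$ anomaly, and it is violated only by the terms containing $n$. It differs from the gauge charge $X$ on $S$, $\chi$ and $\bar\chi$. Hence gauge neutrality does not force it to vanish at high temperature, and the Higgs expectation values do not break it.

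Let $\langle\bar\chi_{L,R}\rangle=v_{L,R}$. Each bidoublet is given a single neutral expectation value. Then $W_L$ and $W_R$ do not mix at tree level, and the Dirac mass $m_D\,\nu N^c$ is independent of the charged lepton masses. We assume that the superpartners and all Higgs bosons except one doublet lie at or above about $10\tev$.

The fields $N^c$ and $S$ combine into three Dirac fermions $N_i$ with mass matrix $\lambda v_R$, which we take to be nondegenerate. A state of mass $M$ mixes with the light neutrinos by an angle $\theta=m_D/M$. Integrating out the $n_k$ gives Majorana masses for $\nu$ and $N^c$,
\begin{equation}
m_\nu=-v_L^2\,\alpha\, m_n^{-1}\alpha^T,\qquad
\mu_N=-v_R^2\,\beta\, m_n^{-1}\beta^T .
\label{masses}
\end{equation}
A similar high-scale origin for a small singlet Majorana mass was used in Ref.~\cite{Agashe}. For one pair $(N^c,S)$, the mass matrix $\left(\begin{smallmatrix}\mu_N&M\\M&0\end{smallmatrix}\right)$ has physical masses $M\pm\Delta M/2$, with $\Delta M=|\mu_N|$ and corrections of order $\Delta M^2/M$. Since $\alpha$ and $\beta$ are independent, $\Delta M$ is not fixed by the light neutrino masses.

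\section{$W_R$ decay leading to $eejj$ and $e\slashed p_Tjj$ signals}

The $W_R$ is produced in $u\bar d$ collisions and decays to $\ell N$. We define $G_R/\sqrt2=g_R^2/(8M_{W_R}^2)$. Our reference value is
\begin{equation}
G_0=1.78\times10^{-9}\gev^{-2},
\end{equation}
which corresponds to $g_R=g_L$ and $M_{W_R}=6.5\tev$. Summing over three colors and two light quark doublets, the decay $N\to\ell^-jj$ through a virtual $W_R$ has width
\begin{equation}
\Gamma_R=6\,\frac{G_R^2M^5}{192\pi^3}=\frac{G_R^2M^5}{32\pi^3}.
\label{GR}
\end{equation}
For $M_Z<M\le m_{\rm Higgs}$, the mixing $\theta$ adds
\begin{align}
\Gamma_{\ell W}&=\frac{\theta^2G_FM^3}{8\sqrt2\pi}(1-r_W)^2(1+2r_W),\nonumber\\
\Gamma_{\nu Z}&=\frac{\theta^2G_FM^3}{16\sqrt2\pi}(1-r_Z)^2(1+2r_Z),
\end{align}
where $r_V=M_V^2/M^2$. The first two modes lead to $eejj$, and $N\to\nu Z\to\nu jj$ leads to $e\slashed p_Tjj$. Both final states thus come from one resonance.

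A state produced as $N$ is found as $\bar N$ at proper time $\tau$ with probability $e^{-\Gamma_N\tau}\sin^2(\Delta M\tau/2)$, where $\Gamma_N$ is the total width. Integration over $\tau$ gives \cite{AHN,DDM}
\begin{equation}
\sigma(\ell^\pm\ell^\pm jj)=\frac F2\,\sigma(\ell\ell jj),\qquad
F=\frac{\Delta M^2}{\Delta M^2+\Gamma_N^2}.
\label{F}
\end{equation}
A Majorana neutrino has $F=1$. So $F$ is the same-sign rate in units of the Majorana rate, for equal masses and branching fractions.

As a benchmark we take
\begin{equation}
\begin{gathered}
G_R=G_0,\qquad M=125\gev,\\
\theta=10^{-5},\qquad \Delta M=0.6\ev,
\end{gathered}
\label{bench}
\end{equation}
with $N$ coupled mainly to the electron. For $v_R=10\tev$ and $m_{n_3}=3\times10^{12}\gev$, this needs $\lambda\simeq0.01$ and $\beta_{13}\simeq4\times10^{-3}$. The widths are $\Gamma_R=0.098\ev$, $\Gamma_{\ell W}=0.040\ev$ and $\Gamma_{\nu Z}=0.014\ev$. Therefore
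\begin{equation}
{\rm BR}(ejj)\simeq0.82,\quad {\rm BR}(\nu jj)\simeq0.07,\quad F=0.94 .
\end{equation}
The neutrino is strongly boosted, so the relevant searches are those with a lepton inside a large jet \cite{ATLAS,MRSS}. The charge of that lepton is more easily measured for muons, to which all our formulas also apply.

\section{Leptogenesis in the presence of a TeV-scale $W_R$}

\subsection{Generation of the asymmetry}

We set $\beta_{i1}=0$. The decays $n_1\to L\bar\chi_L$ are then those of the ordinary supersymmetric seesaw, with $\bar\chi_L$ in place of the up-type Higgs doublet. Since $n_1$ is a singlet of $G$, they are not diluted by $W_R$ interactions. For hierarchical $m_{n_k}$ and a massless lightest neutrino, the CP asymmetry can take any value up to \cite{DI}
\begin{equation}
\epsilon_{\max}=\frac3{8\pi}\frac{m_{n_1}m_3}{v_L^2},
\end{equation}
where $m_3\simeq0.05\ev$. With $m_{n_1}=3\times10^{10}\gev$ and $v_L=60\gev$ we have $\epsilon_{\max}=5\times10^{-5}$. The resulting ratio of $B-L$ to entropy is
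\begin{equation}
|Y_{B-L}|=\frac{315\zeta(3)}{4\pi^4g_*}\,\epsilon\eta\simeq3.1\times10^{-3}\,\epsilon\eta ,
\label{Yi}
\end{equation}
where $g_*\simeq310$ and $\eta$ is the efficiency. The standard calculation gives $\eta\sim0.1$ when the width of $n_1$ is comparable to $H(T=m_{n_1})$ \cite{GNRRS}. Flavor and spectator effects change this by factors of order one. We shall need only $\eta\ge0.006$.

\subsection{Washout by oscillations}

We must now follow $B-L$ down to sphaleron freeze-out at $T_*\simeq130\gev$ \cite{DRT}. The operator responsible for $m_\nu$ is out of equilibrium below $T\sim m_{n_1}$, and the one responsible for $\mu_N$ is weaker still. The danger comes after $SU(2)_R$ breaks, when $N$ and $\bar N$ are degenerate and can oscillate. We assume right-handed lepton mixing angles of order $0.1$. The $W_R$ then equilibrates the lepton flavors, so that no flavor is protected.

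All reactions that conserve $B-L$ are fast, and the plasma is described by one lepton chemical potential $\xi$, with $n_{B-L}=-\Xi\,\xi$. For a relativistic gas with zero total hypercharge,
\begin{equation}
\Xi=\frac{T^2}6\min_y\sum_ig_i\big[(B-L)_i-yY_i\big]^2 ,
\end{equation}
where $g_i$ counts particle states and is doubled for bosons. In the Standard Model the sums of $(B-L)^2$, $(B-L)Y$ and $Y^2$ are $13$, $8$ and $11$, so the minimum is $79/11$. The Higgs condensate can only raise it. Each Dirac neutrino adds $2k_i$, where $k_i\le1$ is its mass suppression factor. This outweighs the reduction of a few percent from the top mass near $T_*$. Hence
\begin{equation}
\Xi\ge\frac{79}{66}T^2 .
\label{Xi}
\end{equation}
The corresponding sums for $B(B-L)$ and $BY$ are $4$ and $2$. They give the usual sphaleron conversion factor \cite{HT}, corrected for the $N_i$:
\begin{equation}
\frac{Y_B}{Y_{B-L}}\simeq\frac{28}{79+22\sum_ik_i}\ge\frac{28}{145}.
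\label{conv}
\end{equation}

Consider one neutrino $N$. For each momentum $p$ and helicity $h$, let $\rho$ be the $2\times2$ density matrix in the space $(N,\bar N)$. The mass eigenstates have energies $E\pm\delta$, where $E=\sqrt{p^2+M^2}$. The effective Hamiltonian is therefore
\begin{equation}
\Omega=\begin{pmatrix}E+V_1&\delta\\ \delta&E+V_2\end{pmatrix},\qquad
\delta=\frac{M\Delta M}{2E},
\end{equation}
with real thermal potentials $V_{1,2}(p,h)$. Let $f=(e^{E/T}+1)^{-1}$. To first order in $\xi$,
\begin{equation}
\rho_{11}-\rho_{22}=\frac{2\xi}Tf(1-f),\qquad \rho_{12}\equiv f(1-f)\,c .
\end{equation}
We use the inner product
\begin{equation}
\langle u,u'\rangle=\sum_h\int\!\frac{d^3p}{(2\pi)^3}f(1-f)\,u^*u' .
\end{equation}
The kinetic equation $\dot\rho=-i[\Omega,\rho]+{\rm collisions}$ \cite{SR} now reads
\begin{align}
\dot c&=-(C+iV)c+\frac{2i\xi}{T}\,\delta,\label{cdot}\\
\dot n_{B-L}&=4\,{\rm Im}\langle\delta,c\rangle ,\label{ndot}
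\end{align}
apart from dilution by the expansion. Here $V=V_1-V_2$, and $C$ is the linearized collision operator. Collisions conserve $B-L$. They therefore drop out of Eq.~(\ref{ndot}), and they do not couple $c$, which carries two units of this charge, to the populations.

We need only one property of $C$. Let $A_c$ be the operator that turns $\bar N$ into $N$ with amplitude $c(p,h)$, and let $H_I$ be the interaction. The golden rule gives, per unit volume,
\begin{equation}
\langle c,Cc\rangle=\pi\sum_{i,j}P_i\,\delta(E_i-E_j)\,\big|\langle j|[A_c,H_I]|i\rangle\big|^2 ,
\end{equation}
where $P_i$ is the thermal weight of the state $i$. Every reaction contributes a nonnegative amount, including elastic scattering and $N\bar N$ annihilation.

Now take the reactions with a single external $N$ or $\bar N$. Let $\Gamma$ be the sum of their loss and gain rates for a given mode, so that the loss rate is $(1-f)\Gamma$ and the gain rate is $f\Gamma$. The commutator has one term that creates $N$ through the vertex of $\bar N$, and one that destroys $\bar N$ through the vertex of $N$. They contribute $\frac12f(1-f)\Gamma|c|^2$ each, with $\Gamma$ evaluated for $\bar N$ and for $N$ respectively. By CP, the mean of these two rates is the helicity-averaged rate $\bar\Gamma(p)$ of $N$. Discarding all other reactions, we obtain
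\begin{equation}
\langle c,Cc\rangle\ge\langle c,\bar\Gamma c\rangle .
\label{Cbound}
\end{equation}
This also holds if $\bar\Gamma$ includes only some of the single-$N$ reactions.

For $G_R=G_0$ we shall find $\bar\Gamma\gtrsim10^{-7}\gev$ at $T_*$, compared with $\delta\lesssim10^{-9}\gev$ and $H\simeq2\times10^{-14}\gev$. Thus $c$ follows the stationary solution of Eq.~(\ref{cdot}),
\begin{equation}
c=\frac{2i\xi}T\,u,\qquad u=(C+iV)^{-1}\delta .
\end{equation}
Eq.~(\ref{ndot}) becomes $\dot Y_{B-L}=-\Gamma_WY_{B-L}$, with
\begin{equation}
\Gamma_W=\frac{8I}{\Xi T},\qquad I={\rm Re}\langle\delta,u\rangle .
\end{equation}
Since $V$ is real, $I=\langle u,Cu\rangle\ge\langle u,\bar\Gamma u\rangle$. The Cauchy--Schwarz inequality then gives
\begin{equation}
I^2\le\langle\delta,\bar\Gamma^{-1}\delta\rangle\langle u,\bar\Gamma u\rangle
\le\langle\delta,\bar\Gamma^{-1}\delta\rangle\,I .
\end{equation}
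Dividing by $I$ and summing over helicities, we arrive at
\begin{equation}
\boxed{\;\Gamma_W\le\frac{4M^2\Delta M^2}{\Xi\,T}\int\!\frac{d^3p}{(2\pi)^3}\frac{f(1-f)}{E^2\,\bar\Gamma(p)}\;}
\label{general}
\end{equation}
This holds for any thermal potentials and in the presence of any further interactions that conserve $B-L$. The absorption rate appears in the denominator, so stronger $W_R$ scattering \emph{lowers} the bound at fixed $\Delta M$.

\subsection{The absorption rate}

We keep only the reactions
\begin{equation}
Nd\to\ell^-u,\qquad N\bar u\to\ell^-\bar d,\qquad N\ell^+\to u\bar d ,
\end{equation}
where $u$ stands for an up or charm quark. Flavor mixing drops out of the sums by unitarity. In the contact limit, each color and quark doublet contributes
\begin{equation}
\sum_{\rm spins}|{\cal M}|^2=128\,G_R^2\,(p_N\cdot p_d)(p_\ell\cdot p_u).
\end{equation}
For two massless final particles with total momentum $K$ and $s=K^2$,
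\begin{equation}
\int\! d\Phi_2=\frac1{8\pi},\qquad
\int\! d\Phi_2\,k_1^\mu k_2^\nu=\frac{sg^{\mu\nu}+2K^\mu K^\nu}{96\pi}.
\end{equation}
The phase space integral is thus $(4G_R^2/\pi)\,s(s-M^2)$ for the first reaction and $(2G_R^2/3\pi)(s-M^2)(2s+M^2)$ for each of the others. These agree with the contact limit of the cross sections in Refs.~\cite{FHV,BDM}. Adding them and multiplying by six gives
\begin{equation}
\Sigma(s)=\frac{8G_R^2}\pi(s-M^2)(5s+M^2)\ge\frac{40G_R^2}\pi(s-M^2)^2 .
\end{equation}

Pauli blocking costs at most a factor of two. Let $x_{1,2}=e^{-E_{1,2}/T}$ for the final particles. Then $(1-x_1)(1-x_2)\ge0$, and $x_1x_2\le e^{-E/T}$ by energy conservation. Hence
\begin{equation}
\frac1{(1+x_1)(1+x_2)}\ge\frac1{2(1+x_1x_2)}\ge\frac{1-f}2 .
\end{equation}
The left side is the blocking factor, and $\bar\Gamma$ is the loss rate divided by $1-f$. Including the flux factor $1/2E$ and the helicity average, we have
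\begin{equation}
\bar\Gamma\ge\frac1{8E}\int\!\frac{d^3q}{(2\pi)^32q}\,\frac{\Sigma(s)}{e^{q/T}+1},
\end{equation}
where $q$ is the momentum of the target. The angular average of $(s-M^2)^2$ is $4q^2(E^2+p^2/3)\ge4q^2E^2$. With $\int_0^\infty dq\,q^3/(e^{q/T}+1)=7\pi^4T^4/120$, the result is
\begin{equation}
\bar\Gamma(p)\ge\frac{7\pi}{24}\,G_R^2\,E\,T^4 .
\label{abs}
\end{equation}

\subsection{Survival of the asymmetry}

We insert Eqs.~(\ref{Xi}) and (\ref{abs}) into Eq.~(\ref{general}). Since $f(1-f)\le e^{-E/T}$ and $2pM\le E^2$,
\begin{equation}
\int_0^\infty\! dp\,\frac{p^2f(1-f)}{E^3}\le\int_M^\infty\! dE\,\frac p{E^2}\,e^{-E/T}\le\frac T{2M}\,e^{-M/T}.
\end{equation}
This gives
\begin{equation}
\Gamma_W\le\frac{1584}{553\pi^3}\,\frac{M\Delta M^2}{G_R^2T^6}\,e^{-M/T}.
\label{rate}
\end{equation}
The surviving fraction of the asymmetry is $e^{-\cW}$, where $\cW=\int_{T_*}^\infty(dT/T)\,\Gamma_W/H$. Write $H=T^2/M_0$. For $g_*\ge100$ we have $M_0\le7.36\times10^{17}\gev$, and we use this largest value. Changing variable to $z=M/T$,
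\begin{equation}
\cW\le\frac{1584}{553\pi^3}\,\frac{M_0\Delta M^2}{G_R^2M^7}\,\gamma\Big(8,\frac M{T_*}\Big),
\end{equation}
where
\begin{equation}
\gamma(8,z)=\int_0^z\!dt\,t^7e^{-t}=\frac{z^8e^{-z}}8\Big(1+\frac z9+\frac{z^2}{90}+\dots\Big).
\end{equation}
Finally, Eq.~(\ref{GR}) expresses the bound through the vacuum width:
\begin{equation}
\boxed{\;\cW\le w(M)\Big(\frac{G_R}{G_0}\Big)^2\Big(\frac{\Delta M}{\Gamma_R}\Big)^2\;}
\label{main}
\end{equation}
\begin{equation}
w(M)=2.2\times10^{-7}\Big(\frac M{\rm GeV}\Big)^3\gamma\Big(8,\frac M{T_*}\Big).
\end{equation}
The contributions of the three neutrinos add.

Three effects have been left out, and each is negligible.

(i) Corrections to the contact limit are of relative order $ET/M_{W_R}^2$, which is about one percent near $T_*$, where the integral is concentrated. Above $T\sim M_{W_R}/10$ the absorption rate continues to grow, while $\Xi\gtrsim T^2/2$ from the $S_i$ alone. By Eq.~(\ref{general}), $\Gamma_W/H$ then falls at least as $T^{-4}$. This range supplies a fraction of order $(10T_*/M_{W_R})^8\lesssim10^{-5}$ of the bound. Above the $SU(2)_R$ transition, $\delta=0$.

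(ii) Off-diagonal entries of $\mu_N$ connect states of different mass. Their effect is smaller by the square of the ratio of the collision rate to the energy difference.

(iii) Sneutrinos of mass $\tilde m$ oscillate with $\delta\lesssim{\cal O}(1\ev)$. We assume that they have open two-body decays, with widths $\tilde\Gamma\gtrsim1$ MeV. The argument leading to Eq.~(\ref{general}) limits their contribution to $\cW$ to order $M_0\delta^2/(\tilde\Gamma\tilde m^2)\lesssim10^{-5}$.

\begin{table}[t]
\caption{The width $\Gamma_R$ and the coefficient $w$ for $G_R=G_0$. The last column is the same-sign rate, in units of the Majorana rate, up to which Eq.~(\ref{main}) guarantees that half of the asymmetry survives. It refers to one oscillating neutrino with $\Gamma_N=\Gamma_R$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$M$ (GeV)&$\Gamma_R$ (eV)&$w(M)$&$F$\\ \hline
50&0.0010&$1.2\times10^{-6}$&$>0.999$\\
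100&0.032&$1.7\times10^{-3}$&0.997\\
125&0.098&$1.7\times10^{-2}$&0.976\\
150&0.24&0.105&0.87\\
200&1.03&1.8&0.28
\end{tabular}
\end{ruledtabular}
\end{table}

For $G_R=G_0$ and $\Gamma_N=\Gamma_R$, Eqs.~(\ref{F}) and (\ref{main}) show that $\cW\le\ln2$ whenever
\begin{equation}
F\le\frac{\ln2}{\ln2+w(M)} .
\end{equation}
Table~\ref{tab} lists the values. At fixed $F$, a heavier $W_R$ gives a smaller bound on $\cW$.

For the benchmark of Eq.~(\ref{bench}), which has both final states and $F=0.94$, we find $\cW\le0.63$. Same-sign events can also occur in all flavors at once, which is the condition given in Ref.~\cite{DHH} for an unambiguous falsification. Take three neutrinos between $100$ and $125\gev$, with negligible $\theta$ and $\Delta M_i=3\Gamma_{N_i}$. Each has $F=0.9$, and $\cW\le27\,w(125\gev)<0.46$.

In both examples $e^{-\cW}>1/2$. Eqs.~(\ref{Yi}) and (\ref{conv}) then give
\begin{equation}
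|Y_B|\gtrsim1.5\times10^{-8}\,\eta\,\frac{\epsilon}{\epsilon_{\max}} .
\end{equation}
The observed $Y_B=8.7\times10^{-11}$ is reached for any $\eta\ge0.006$, with a suitable CP phase. Oscillations below $T_*$ change the lepton number but no longer affect the baryon number.

We can now identify the step at which Eq.~(\ref{DHH}) fails. Its derivation takes the vacuum cross section for $q\bar q'\to\ell^\pm\ell^\pm q\bar q'$ and averages it thermally. Here that cross section comes from neutrinos which propagate freely for a time of order $1/\Delta M$. In the plasma they are absorbed after the much shorter time $1/\bar\Gamma$, when their conversion probability is only of order $\delta^2/\bar\Gamma^2$. Parametrically, the signal requires $\Delta M\gtrsim\Gamma_N$ and survival requires $\Delta M\lesssim\sqrt{H\bar\Gamma}$. Both hold in the window
\begin{equation}
\Gamma_N\lesssim\Delta M\lesssim\sqrt{H\bar\Gamma}\,\Big|_{T=T_*} .
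\end{equation}
A true Majorana neutrino has no such window, because its absorption and emission violate lepton number directly. The earlier conclusions are unchanged in that case.

\section{Conclusions}

The conventional left-right subgroup of $E_6$, with singlets and vector-like doublets, can give both $eejj$ and $e\slashed p_Tjj$ events from a TeV-scale $W_R$, while the decay of the superheavy singlet $n$ generates the baryon asymmetry. This is the combination that was found to be unavailable in the models of Ref.~\cite{DHRS}. The dileptons can moreover have the same sign at nearly the Majorana rate, in every flavor. The observation of resonant lepton number violation at the LHC therefore does not by itself falsify high-scale leptogenesis, even when the known exceptions to Ref.~\cite{DHH} are closed.

The bounds in Eqs.~(\ref{general}) and (\ref{main}) do not depend on the $E_6$ embedding or on how the asymmetry was produced. They give a sufficient condition for survival. For a $W_R$ within reach of the LHC, this condition allows a large same-sign rate for $M\lesssim200\gev$, and we make no claim for much heavier neutrinos. We have not derived Eq.~(\ref{W}) from a string compactification, nor addressed the gravitino problem common to supersymmetric thermal leptogenesis. If same-sign events are found with a weak-scale neutrino, their cosmological interpretation will require knowing whether it is Majorana or pseudo-Dirac. A measured value of $F$ between zero and one would give $\Delta M/\Gamma_N$, and with it the bound on the washout.

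\end{document}
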